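\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\lat}[1]{\langle #1\rangle}
\newcommand{\kr}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\SL}{SL}

\title[Ramification and Kodaira dimension]
{Ramification and Kodaira dimension of minimal Siegel modular threefolds}
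\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cA_t$ be the moduli space of $(1,t)$-polarized abelian surfaces and
$\cA_t^*$ its quotient by all the Atkin--Lehner involutions. Gritsenko and
Hulek found the divisorial part of the ramification locus of
$\cA_t\to\cA_t^*$ for square free $t$. We determine the whole locus, in all
dimensions and for every $t$. It consists of Humbert surfaces, of curves
indexed by binary quadratic forms, and of points with complex multiplication.
We then prove that $\cA_t^*$, the moduli space of the associated Kummer
surfaces, is of general type for every integer $t\ge 20000$.
\end{abstract}
\maketitle

\section*{Introduction}

Abelian surfaces with a polarization of type $(1,t)$ are parametrized by the
threefold $\cA_t=\Gamma_t\backslash\mathbb H_2$, where $\Gamma_t$ is the
paramodular group. Each factorization $t=de$ with $(d,e)=1$ gives an
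involution $V_d$ of $\cA_t$. The quotient
$\cA_t^*=\Gamma_t^*\backslash\mathbb H_2$ by all the $V_d$ is the minimal Siegel
modular threefold of Gritsenko and Hulek \cite{GH}, who identified it with a
moduli space of Kummer surfaces. They proved that many threefolds between
$\cA_t$ and $\cA_t^*$ have non-negative Kodaira dimension, and for square
free $t$ they found the surfaces along which $\cA_t\to\cA_t^*$ ramifies. They
left open the rest of the ramification locus and the Kodaira dimension of
$\cA_t^*$.

In \S1 we give a criterion for an isometry of a sublattice of
$L_t=2U\oplus\lat{2t}$ to extend to $L_t$, and read off the involution $V_d$
which it induces. In \S2 this leads to the complete ramification locus for
arbitrary $t$ (Theorems \ref{fix} and \ref{count}). It follows that every
$V_d$ has a fixed point, and that the dimension of its fixed locus is decided
by quadratic residue conditions. For prime $t$ we express the numbers of curve
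components and of isolated points by class numbers. The analogous problem for
the symmetric Hilbert modular group was solved by Hausmann \cite{Ha}. For prime
$t$ the same class numbers occur in Ibukiyama's formula \cite{I} for the trace
of $V_t$ on cusp forms.

In \S3 and \S4 we prove that $\cA_t^*$ is of general type for all
$t\ge20000$ (Theorem \ref{gt}). It was known that $\cA^*_{21}$ is uniruled
\cite{GH2}. Canonical forms on certain $\cA_t^*$, the first with $t=167$, were
constructed by Gritsenko, Poor and Yuen \cite{GPY} and by Gritsenko and Wang
\cite{GW}. Ibukiyama \cite{I} found all primes $p$ with $p_g(\cA_p^*)=0$, the
largest being $241$. General type was known for the covers $\cA_p$ with
$p\ge37$ prime \cite{Sa,E} and $\cA_{p^2}$ with $p\ge11$ \cite{GS}. Borisov's
finiteness theorem \cite{B} applies to $\cA_t^*$ when $t$ is a sufficiently
large square. We count the obstructions to extending pluricanonical forms, as
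in \cite{T,GHS2,M}. No cusp form of small weight is needed, because the
conditions at the cusps are counted directly. We do not claim that $20000$ is
optimal, and we do not determine the Kodaira dimension below this bound.

\section{Isometries of the lattice $L_t$}

For an even lattice $S$ we write $S^\vee$ for the dual lattice,
$A_S=S^\vee/S$ and $S_p=S\otimes\Z_p$. An isometry is \emph{stable} if it acts
trivially on $A_S$. Throughout, $t=de$ with $(d,e)=1$.

We use the model of \cite[\S1]{GH}. The lattice $\Lambda=\wedge^2\Z^4\cong3U$
contains a primitive vector $W$ with $W^2=-2t$, and
\[
L=L_t=W^\perp=2U\oplus\Z w,\qquad w^2=2t,\qquad (w+W)/2t\in\Lambda .
\]
Up to the sign of the form, $\Lambda$ is the second cohomology of the abelian
surface and $W$ is the polarization. We identify $\mathbb H_2$ with the space
$\cD$ of negative definite planes in $L\otimes\R$. Put $G=\SO^+(L)$ and let
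$\Gamma\subset G$ be the stable subgroup.

For every $t$ one has $\Gamma=\Gamma_t/\pm1$ and $G=\Gamma_t^*/\pm1$. Indeed, an
element of $\Gamma$ extends to an element of $\SO^+(\Lambda)$ fixing $W$, and
$\SO^+(\Lambda)=\SL_4(\Z)/\pm1$ by \cite{Sh}. Moreover, by \cite[\S1]{GH} the
isometries of $A_L\cong\Z/2t$ are the multiplications by the numbers $\xi_d$
with $\xi_d\equiv-1\bmod 2d$, $\xi_d\equiv1\bmod 2e$, and $V_d$ induces $\xi_d$.

For primitive $v\in L$ let $(v,L)=\dv(v)\Z$. By Eichler's criterion
\cite[Proposition 3.3]{GHS3} the orbit $\Gamma v$ is determined by $v^2$ and
$v/\dv(v)\in A_L$.

\begin{definition}
An element $g\in\Or(L)$ has \emph{class} $d$ if it acts on $A_L$ by $\xi_d$.
\end{definition}

In this case $-g$ has class $e$ and $g^2$ is stable. Since
$(\xi_d-1,2t)=2e$, the class of $g$ is the order of $(g-1)A_L$.

\begin{lemma}\label{key}
Let $S\subset L$ be primitive and non-degenerate. Let $g$ be an isometry of
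$S$, extended by the identity on $S^\perp$. Then $g\in\Or(L)$ if and only if
$(g-1)S^\vee\subset L^\vee$. In this case the class of $g$ is $|(g-1)A_S|$.
\end{lemma}

\begin{proof}
The projection $L^\vee\to S^\vee$ is onto, so $(g-1)L^\vee=(g-1)S^\vee$. This
gives the first statement. The second follows from $L\cap(S\otimes\Q)=S$.
\end{proof}

Let $\sigma_S$ be $-1$ on $S$ and $1$ on $S^\perp$. It preserves $L$ if and only
if $2S^\vee\subset L^\vee$, and then it has class $|2A_S|$. In particular, for
primitive $v$ with $v^2>0$,
\begin{equation}\label{refl}
-\sigma_v\text{ lies in $G$ and has class }d
\iff v^2=2e\ \text{ and }\ v/e\in L^\vee .
\end{equation}
If $g$ in Lemma \ref{key} is stable and fixes no non-zero vector of $S$, then
$|A_S|$ divides $\det(g-1)|_S$. Hence
\begin{equation}\label{roots}
\begin{gathered}
\text{if $S$ is a definite plane and $g$ is a stable rotation of order $2$,
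resp.\ $3$,}\\
\text{then $S\cong\pm2\mathsf A_1$, resp.\ $S\cong\pm\mathsf A_2$.}
\end{gathered}
\end{equation}

The group $((S\otimes\Q)\cap L^\vee)/S\subset A_S$ embeds in $A_L$. It is
therefore cyclic of some order $k\mid2t$, with a unique generator $x$ mapping
to $w/k$. We call $x$ the \emph{marking} of $S$. It satisfies
$x^2\equiv2t/k^2\bmod2$, and the saturation of $S\oplus\Z W$ in $\Lambda$ is
\begin{equation}\label{N}
N=S+\Z W+\Z(x+W/k).
\end{equation}

\begin{lemma}\label{emb}
Let $S$ be an even non-degenerate binary lattice. Let $x\in A_S$ have order
$k\mid2t$ and $x^2\equiv2t/k^2\bmod2$. Then $S$ embeds primitively in $L$ with
marking $x$.
\end{lemma}

\begin{proof}
Formula \eqref{N} defines an even ternary lattice in which $S$ and $W$ are
primitive. Every even ternary lattice embeds primitively in $3U$, and
$\Or(3U)$ is transitive on primitive vectors of given norm.
\end{proof}

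\section{The ramification locus}

For a positive definite sublattice $S\subset L$ put
$\cD_S=\{z\in\cD\mid z\perp S\}$. Its codimension is the rank of $S$. For a
negative definite plane $S$ let $\cD_S$ be the point $S\otimes\R$.

\begin{definition}
A \emph{$d$-form} is a pair $(P,x)$, where $P$ is an even definite binary
lattice, $x\in A_P$ has order $k$ and $x^2\equiv2t/k^2\bmod2$, and one of the
following holds:
\[
\text{(I) }\det P=d,\ k=d;\qquad
\text{(II) }\det P=4d,\ k=2d;\qquad
\text{(III) }\det P=4d,\ k=d,\ \lat x=2A_P .
\]
\end{definition}

\begin{theorem}\label{fix}
Let $t=de$ be arbitrary, $(d,e)=1$ and $d>1$. The fixed locus of $V_d$ on
$\cA_t$ is the image of the union of the following sets.
\begin{itemize}
\item[(a)] The surfaces $\cD_v$, where $v\in L$ is primitive, $v^2=2e$ and
$v/e\in L^\vee$.
\item[(b)] The curves and points $\cD_P$, where $P\subset L$ is a primitive
definite plane which with its marking is a $d$-form.
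\item[(c)] The points $\cD_{\lat{r_1,r_2,v}}$ for $\eta=1$ and
$\cD_{\lat{r_1,r_2}}$ for $\eta=-1$. Here $r_1,r_2,v\in L$ are primitive and
pairwise orthogonal, $r_1^2=r_2^2=2\eta$, and either
\begin{align*}
&e\text{ is odd},&&v^2=4e,&&v/e\in L^\vee,&&(r_1+r_2+v)/2\in L,\quad\text{or}\\
&e\equiv2\bmod4,&&v^2=e,&&2v/e\in L^\vee,&&(r_1+r_2)/2\in L^\vee .
\end{align*}
\item[(d)] For $d=2$ only: the curves and points $\cD_{\lat{r_1,r_2}}$, where
$r_1\perp r_2$, $r_1^2=r_2^2=\pm2$ and $(r_1+r_2)/2\in L^\vee$; and, for
primitive $v$ with $v^2=2t$ and $\dv(v)=t$, the points of $\cD_v$ fixed by an
isometry $g$ of $v^\perp$ with $g^4=-1$.
\end{itemize}
\end{theorem}

The next theorem says which of these loci occur. We write $h(D)$ for the
number of proper classes of primitive positive forms of discriminant $D$, and
$\kr\cdot\cdot$ for the Kronecker symbol.

\begin{theorem}\label{count}
{\rm1.} The surfaces {\rm(a)} give one irreducible Humbert surface of
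discriminant $4d$ for each solution $\pm b\bmod e$ of $db^2\equiv1\bmod e$, and
one of discriminant $d$ for each solution $\pm b\bmod2e$ of
$db^2\equiv1\bmod4e$.

{\rm2.} Every $d$-form occurs in {\rm(b)}. An isomorphism class of positive
$d$-forms gives exactly one irreducible curve in $\cA_t$, except that it gives
one or two if it is of kind {\rm III} and $e$ is even. Different classes give
different curves.

{\rm3.} Let $P$ run through representatives of the proper classes of sign
$\varepsilon=\pm1$. Put $h=h(-4d)$, put $h'=h(-d)$ if $d\equiv3\bmod4$ and
$h'=0$ otherwise, and let $\delta=1+\varepsilon\kr{-d}{e}$,
$\delta'=1+\varepsilon\kr{-d}{2e}$. The numbers of $d$-forms $(P,x)$ of the
three kinds are
\[
n_{\rm I}=\delta h',\qquad
n_{\rm III}=\begin{cases}h&d\equiv1,2\ (4)\\
\delta h+\delta'h'&d\equiv0,3\ (4),\end{cases}
\]
\[
n_{\rm II}=\begin{cases}
\delta h&e\text{ odd}\\
h&e\equiv2,\ d\equiv1\ (4)\\
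0&e\equiv0,\ d\equiv1\ (4)\\
\bigl(2-\kr{-d}2\bigr)\delta'h'&e\equiv2,\ d\equiv3\ (4)\\
\delta h+\bigl(1+\kr{-d}2\bigr)\delta'h'&e\equiv0,\ d\equiv3\ (4).
\end{cases}
\]

{\rm4.} Points {\rm(c)} exist if and only if $4\nmid e$ and $2d$ is a square
modulo $e$. For $d=2$ all three types of loci in {\rm(d)} exist.
\end{theorem}

\begin{corollary}\label{dim}
Every $V_d$ with $d>1$ has a fixed point on $\cA_t$. The fixed locus has
dimension $2$ if and only if $d$ is a square modulo $e$. If $d$ is not a square
modulo $e$, the fixed locus is finite when $d\equiv0,4,7\bmod8$ and
$\kr{-d}e=-1$, and has dimension $1$ otherwise.
\end{corollary}

\begin{corollary}\label{comp}
The irreducible components of the ramification locus of $\cA_t\to\cA_t^*$ are
the images of the following loci, taken over all $d>1$:
\begin{itemize}
\item[(i)] the surfaces {\rm(a)};
\item[(ii)] the curves {\rm(b)} for which $P$ contains no primitive $v$ with
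$v^2=2m<2t$ and $v/m\in P+\Z x$, in particular all those with $\Or(P)=\{\pm1\}$;
\item[(iii)] the points $z$ in {\rm(b), (c), (d)} for which $z^\perp\cap L$
contains no vector {\rm(a)} and no plane {\rm(b)}, for any $d>1$.
\end{itemize}
\end{corollary}

\begin{proof}[Proof of the corollaries]
By Theorem \ref{count}.3 there is no positive $d$-form exactly when
$d\equiv0,4,7\bmod8$ and $\kr{-d}e=-1$, and then there is a negative one. This
and Theorem \ref{count}.1 give Corollary \ref{dim}. For Corollary \ref{comp}
note that a curve $\cD_P$ lies in $\cD_v$ if and only if $v\in P$, and that the
curves (d) lie in the surface $\cD_{r_1}$, which is fixed by $V_t$.
\end{proof}

\begin{corollary}\label{prime}
Let $p\ge5$ be prime. Apart from the Humbert surfaces $H_{4p}$ and, if
$p\equiv1\bmod4$, $H_p$, the components of the ramification locus of
$\cA_p\to\cA_p^*$ are $\lfloor(h(-8p)-2)/4\rfloor$ isolated points and $c_p$
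curves, where
\[
c_p=\begin{cases}\lfloor3h(-4p)/4\rfloor-1&p\equiv1\bmod4\\
(7h(-p)-3)/2&p\equiv3\bmod8\\ 2h(-p)-1&p\equiv7\bmod8.\end{cases}
\]
\end{corollary}

\begin{remarks}
1. For square free $t$ the surfaces (a) are those of \cite[Theorem 3.4]{GH}.

2. In \cite[\S3]{GH} a curve component is exhibited by a matrix due to Brasch,
depending on an integer $f$, with $c=-f^2t-1$. For the matrix printed in the
arXiv version, the fixed curve satisfies $ct\tau_1+\tau_3+ft=0$ and
$\tau_2^2-\tau_1\tau_3+ft\tau_1-2\tau_2=0$. The first equation plus $ft$ times
the second has discriminant $4t$, so this curve lies on $H_{4t}$. Components of
smaller dimension do exist: by Corollary \ref{prime} there are none for $p=5$,
but there is a curve for $p=7$ and an isolated point for $p=13$.
\end{remarks}

\begin{proof}[Proof of Theorem \ref{fix}]
The image of $z\in\cD$ is fixed by $V_d$ if and only if $z$ is fixed by some
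$g\in G$ of class $d$. After passing to an odd power, $g$ has order $2$, $4$
or $8$. It acts on the plane $z$ by a rotation.

\emph{Order $2$.} Here $g=\sigma_S$ with $S$ of rank $4$ or $2$, and $z$ lies in
an eigenspace. Rank $4$ gives (a) by \eqref{refl}. In rank $2$ the lattice
$S=P$ is definite and the fixed locus is $\cD_P$. By Lemma \ref{key} the
condition on $P$ is that $2A_P$ has order $d$ and lies in $\lat x$. If $\det P$
is odd then $2A_P=A_P$, and this means that $(P,x)$ is of kind I. If $\det P$
is even then $A_P/2A_P\cong(\Z/2)^2$, and we get the kinds II and III.

\emph{Order $4$.} Now $g^2=\sigma_R$ is stable, so $2A_R=0$. Suppose that
$R=v^\perp$ has rank $4$. Then $gv=v$ and $R$ has signature $(2,2)$. By
\eqref{refl}, $v^2=2t$ and $\dv(v)\in\{t,2t\}$, so $|A_R|\in\{4,1\}$. Since
$d>1$, Lemma \ref{key} gives $y\in A_R$ with $gy\ne y$. Then $y,gy$ is an
orthogonal basis of $A_R$ and $y^2=(gy)^2\equiv\pm\frac12\bmod 2$. By Milgram's
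formula the signature of $R$ is $\pm2\bmod8$, a contradiction.

Thus $R$ has rank $2$. It has an isometry of order $4$, so it is definite, and
by \eqref{roots} it has an orthogonal basis $r_1$, $r_2=gr_1$ with
$r_i^2=2\eta$. If $g$ is the identity on $R^\perp$, Lemma \ref{key} gives the
condition $(r_1+r_2)/2\in L^\vee$ and $d=2$. This is the first part of (d).

Otherwise $g$ fixes a primitive vector $v$ and is $-1$ on a plane $P$. Then $z$
is spanned by $R$ or by $P$, and $v^2>0$. Let $S=P^\perp$. Applying $1+g^2$ and
$1-g$ to $S$ shows that $S$ is either $R\oplus\Z v$ or the \emph{centred}
lattice obtained from it by adjoining $(r_1+r_2+v)/2$. We apply Lemma
\ref{key} to the isometry $-g$ of $S$, which must have class $e$.

The centred lattice is even exactly when $v^2=4m$ with $m$ odd. Then
\[
S^\vee=\{\tfrac a2r_1+\tfrac b2r_2+\tfrac c{4m}v\mid a+b+c\text{ even}\},
\]
and $(g+1)A_S$ is generated by $v/m$ and has order $m$. This gives the first
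line of (c). If $S=R\oplus\Z v$, then $(g+1)A_S$ is the direct sum of the
groups generated by $(r_1+r_2)/2$ and $2v/v^2$, of orders $2$ and $v^2/2$. It
must be cyclic, so $v^2/2$ is odd, and we get the second line of (c).
Conversely, in both cases Lemma \ref{key} shows that the stated conditions
define an element $g\in G$ of class $d$.

\emph{Order $8$.} Here $g$ fixes a primitive positive vector $v$, and $g^4=-1$
on $K=v^\perp$. As above $v^2=2t$, $2A_K=0$ and $|A_K|\le4$. Since $g$ acts
unipotently on $A_K$, Lemma \ref{key} gives $d=2$ and $|A_K|=4$, that is,
$\dv(v)=t$. Conversely, let $t\equiv2\bmod4$ and let $v$ be such a vector. The
element of $A_K$ glued to $v/2$ has norm $1\bmod2$. The only $2$-elementary
even lattices of signature $(2,2)$ and determinant $4$ are $U\oplus U(2)$ and
$U\oplus\lat2\oplus\lat{-2}$ \cite[Theorem 3.6.2]{N}, so $K\cong U\oplus U(2)$.
There the element of norm $1$ is unique, so every isometry of $K$ extends to
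$L$. If $g^4=-1$, then $A_K$ is a cyclic $\Z[\zeta_8]$-module of order $4$.
Hence $|(g-1)A_K|=2$, and $g$ has class $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
1. We have $k=\dv(v)\in\{e,2e\}$ and $v/k\equiv bw/k\bmod L$. Comparing norms
gives the congruences. Each solution is realized by a vector $v=bw+ky$ with
$y\in U$ primitive. Now apply Eichler's criterion and note that
$\cD_v=\cD_{-v}$.

2. Existence is Lemma \ref{emb}, and the curve $\cD_P$ determines $P$. Let
$P,P'\subset L$ be positive and isomorphic as $d$-forms, with orthogonal
complements $Q,Q'$. The lattices \eqref{N} are isomorphic by a map fixing $W$,
which induces an isomorphism $\lambda\colon A_Q\to A_{Q'}$. Any isometry
$Q\to Q'$ inducing $\lambda$ glues to a stable isometry of $L$ taking $P$ to
$P'$. By \cite[\S1.9]{N} both $Q$ and $Q'$ lie in the genus of $N(-1)$, and
$\lambda$ is induced by isometries $\phi_p\colon Q_p\to Q_p'$.

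Recall that a unit of the even Clifford algebra of $Q_p$ acts by conjugation as
a stable rotation, whose spinor norm is the norm of the unit. If $p\nmid d$,
then $Q_p$ contains $P_p(-1)$. If $p\mid d$, then $2A_{Q_p}=0$, because
$|2A_Q|=e$. So $Q_p$ always contains a plane of determinant $u$ or $4u$ with $u$
a unit. For odd $p$ it follows that $Q_p$ has a stable reflection and stable
rotations of every unit spinor norm. For $p=2$ it has a stable rotation of
spinor norm $1+4u\equiv5\bmod8$.

Identify $Q\otimes\Q$ with $Q'\otimes\Q$ so that $\det\phi_2=1$, and arrange
$\det\phi_p=1$ for odd $p$. As $Q$ is indefinite, every non-zero rational number
is a spinor norm. After composing the identification with a rational rotation,
the spinor norm of each $\phi_p$ is a unit, congruent to $1\bmod4$ for $p=2$.
After composing the $\phi_p$ with stable rotations it is trivial. Strong
approximation for the spin group \cite[Chapter 10]{C} now gives an isometry
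$Q\to Q'$ inducing $\lambda$.

The group $\Gamma$ has index $4$ in the group of stable isometries of $L$, and
the cosets are distinguished by the determinant and the real spinor norm. We
repeat the argument with $P'=P$ and $\lambda=1$. It gives a stable isometry
preserving $P$
\begin{itemize}
\item[($\alpha$)] of determinant $-1$, if $Q_2$ contains a vector of norm
$2\bmod4$;
\item[($\beta$)] of determinant $1$ and negative spinor norm, if $Q_2$ has a
stable rotation of spinor norm $3\bmod4$.
\end{itemize}
So there is one curve if both conditions hold, and at most two if one holds.
For the kinds I and II the form on $N$ takes an odd value, so $Q_2$ has a
unimodular binary summand and both hold. For kind III with $e$ odd, $Q_2$ has
an orthogonal basis $y_i$ with $y_i^2=2u_i$ and $u_i$ units. Then one of
$y_iy_j$ and $y_1y_2+y_1y_3+y_2y_3$ has norm $3\bmod4$, so both hold. For kind
III with $e$ even, either $P$ contains a vector of norm $2\bmod4$, or
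$d\equiv3\bmod4$ and the Clifford element $\sqrt{-d}$ gives ($\beta$).

3. Let $q(y)=y^2/2$ on $P$. The similarity $\sqrt{-\det P}$ maps $P^\vee$ onto
$P$. Put $y=\sqrt{-d}\,x$ for the kinds I and III, and $y=2\sqrt{-d}\,x$ for
kind II. The markings then correspond to
\begin{align*}
&y\in P/\sqrt{-d}\,P\ \text{ with }\ q(y)\equiv e\bmod d&&\text{(I, III)},\\
&y\in P/2\sqrt{-d}\,P\ \text{ of order $2d$ with }\ q(y)\equiv e\bmod4d&&\text{(II)}.
\end{align*}
Hence $q$ is primitive, or else $d\equiv3\bmod4$ and $q$ is twice a primitive
form of discriminant $-d$.

Let $m$ be the modulus $d$ or $4d$. For a primitive form of discriminant $D$
there are $\varphi(m)$ classes $y$ with $q(y)$ prime to $m$. Let $q$ run through
the classes of sign $\varepsilon$. By genus theory the values $q(y)$ are
equally distributed over the residues modulo $m$ of the positive integers $a$
with $\kr Da=\varepsilon$. So a given unit $a\bmod m$ is taken
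$(1+\varepsilon\kr Da)h(D)$ times if the character $\kr D\cdot$ is induced from
modulus $m$, and $h(D)$ times otherwise. The second case arises only for
kind III with $d\equiv1,2\bmod4$. Applying this to $q$ or $q/2$ gives
$n_{\rm I}$, $n_{\rm III}$, and $n_{\rm II}$ for odd $e$.

For even $e$, a marking of kind II consists of a marking of kind III and a
non-zero $y\in P/2P$ with $q(y)\equiv e\bmod4$. The three values $q(y)\bmod4$
are (odd, odd, $2$) for $d\equiv1\bmod4$, and $(1,3,0)$ for $d\equiv3\bmod4$ and
$q$ primitive. For imprimitive $q$ they are $(2,2,2)$ if $d\equiv3\bmod8$ and
$(0,0,2)$ if $d\equiv7\bmod8$. This gives the remaining formulae.

4. Let $m$ be the odd part of $e$. In (c) we have $v/m\equiv bw/m\bmod L$, and
comparing norms shows that $2d$ is a square modulo $m$, hence modulo $e$.

For the converse it suffices to find $r_1,r_2,v$ in every $L_p$ for one value of
$\eta$, because $L$ is alone in its genus and there is no obstruction over
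$\R$. For odd $p\nmid e$ they can be found in $2U$. For odd $p\mid e$ we take
$r_1,r_2\in2U$ and let $v$ be a unit multiple of $w$. Let $p=2$, and let
$S(\eta,a)$ be the centred lattice with $v^2=4a$, where $a$ is odd and of any
sign. The vectors $r_1$ and $(r_1+r_2+v)/2$ span a plane of determinant
$1+2\eta a$. Thus $S(\eta,a)_2\cong U\oplus\lat{-4a}$ if $\eta a\equiv3\bmod4$.
For odd $e$ we choose $a=e$ and embed this lattice primitively in $2U$. For
$e\equiv2\bmod4$ we choose $a=-t/2$. This gives $r_1,r_2$ in $U\oplus\lat{2t}$
with $(r_1+r_2)/2$ in the dual lattice, and we take $v$ in the other copy
of $U$.

The planes in (d) exist by Lemma \ref{emb}. Finally, $\Z[\zeta_8]$ with the form
$\operatorname{Tr}(a\bar b/\sqrt8)$ is even of signature $(2,2)$, and its dual
$2^{-1/2}\Z[\zeta_8]$ has integral norms. So it is $U\oplus U(2)$, and $\zeta_8$
is the required isometry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prime}]
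Here $d=p$ and $e=1$. A curve fails to be a component exactly when $P$ contains
a vector of norm $2$, that is, when $q$ is a principal form. By Theorem
\ref{count} the number of positive pairs $(P,x)$ is $3h(-4p)$, $14h(-p)$ and
$8h(-p)$ in the three cases. Six of them belong to principal forms. The only
other ambiguous form which occurs is $[2,2,(p+1)/2]$. It accounts for six pairs
and two isomorphism classes if $p\equiv1\bmod8$, for two pairs and one class if
$p\equiv7\bmod8$, and for none otherwise. Every other class accounts for four
pairs. This gives $c_p$.

If $P$ in (b) is negative, then $P^\perp$ is an even positive $2$-elementary
ternary lattice, hence $3\mathsf A_1$. So these points lie on $H_{4p}$, as do
the points (c) with $\eta=1$. For $\eta=-1$ the centred lattice is
$S=U\oplus\lat{-4}$. The element $v/2$ of order $2$ in $A_S$ has norm
$1\not\equiv p/2$, so the marking of $S$ is zero. Hence $P=S^\perp$ lies in the
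genus of $\lat4\oplus\lat{2p}$. Each lattice of this genus glues with $S$ to
give $L$, uniquely up to sign, and so determines one fixed point $z$.

The genus has $h(-8p)/2$ proper classes. The ambiguous ones are
$\lat4\oplus\lat{2p}$ and possibly $\lat2\oplus\lat{4p}$. Both give points of
$H_{4p}$; in the first case $(v+v')/2\in L$ has norm $2$, where $v'$ generates
$\lat4$. There remain $\lfloor(h(-8p)-2)/4\rfloor$ lattices $P$, all with
$\Or(P)=\{\pm1\}$.

For such a $P$ let $H$ be the group of rotations of $z^\perp$ induced by the
stabilizer $G_z$. The half turn about $v$ lies in $H$ and generates its own
centralizer. So $H$ has order $2$ or is dihedral of order $6$. In the second
case $v$ would be a vector of norm $4$ in $\mathsf A_2$, by \eqref{roots}, which
is impossible. Hence $z$ determines $\pm v$ and $P$. A fixed surface or curve
through $z$ could only be $\cD_v$ or $\cD_P$, and these are not of type (a)
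or (b). So the points are distinct and isolated.
\end{proof}

\section{Pluricanonical forms on $\cA_t^*$}

\begin{theorem}\label{gt}
The threefold $\cA_t^*$ is of general type for every integer $t\ge20000$.
\end{theorem}

\begin{corollary}
For $t\ge20000$ the quotient of $\cA_t$ by any group of involutions $V_d$ is of
general type.
\end{corollary}

The corollary follows because these quotients are finite over $\cA_t^*$. It
includes all the threefolds of \cite[Corollaries 2.2--2.4]{GH} in this range.
In this section we find conditions under which a modular form gives a
pluricanonical form. They are counted in \S4.

We begin with the boundary. For a primitive isotropic $l\in L$ put
$M=l^\perp/\Z l$. The translations at the zero-dimensional cusp $l$ are the maps
\[
E_a(y)=y+(y,l)a-(y,a)l-\tfrac12a^2(y,l)l,\qquad a\in M\otimes\Q .
\]
Let $M_G=\{a\mid E_a\in G\}$. We write $\tau(t)$ for the number of divisors
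of $t$.

\begin{lemma}\label{cusps}
{\rm1.} If $f=\dv(l)$, then $f^2\mid t$, and for each such $f$ there are
$\varphi(f)$ orbits of vectors $l$ under $\Gamma$. Put $s=t/f^2$. Then
$M\cong U\oplus\lat{2s}$, and the stabilizer of $l$ in $\Gamma$ induces on $M$
a group containing $\Gamma_0(s)/\pm1$.

{\rm2.} $E_a\in\Gamma$ if and only if $a\in M$. One has $M_G\subset\frac12M$,
and $M_G=M$ unless $t\equiv4\bmod8$ and $f$ is even. The isotropic vectors of
$M_G$ lie in $M$.

{\rm3.} The group $\Gamma$ has $\tau(t)$ one-dimensional cusps. For each of
them there is an $f$ with $f^2\mid t$ such that the stabilizer is a Jacobi
group of index $t/f^2$ over a conjugate of $\Gamma_1(f)$.
\end{lemma}

\begin{proof}
1. The isotropic elements of $A_L$ are the $bw/f$ with $f^2\mid t$ and
$(b,f)=1$. They are realized by $l=bw+f(u-sb^2u')$, where $u,u'$ is the
standard basis of one copy of $U$. Eichler's criterion gives the orbits. The
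other copy of $U$ splits off from $M$, and $|\det M|=2s$. Write
$\Lambda=\lat{l,l'}\oplus K$ with $\lat{l,l'}\cong U$, and $W=W_0+cl$ with
$W_0\in K$. Then $M$ is the complement of $W_0$ in the unimodular lattice $K$.
So a stable isometry of $M$ extends to $\Lambda$, fixing $l$, $l'$ and $W$. The
group $\Gamma_0(s)$ acts stably on $M$, viewed as the lattice of binary forms
$[sa,2sb,c]$.

2. If $E_a$ is stable, apply it to $y\in L^\vee$ with $(y,l)=1$ to get $a\in M$.
The converse is clear. Let $a\in M_G\setminus M$. Then $2a\in M$, because
squares are stable. Also $fa\in M$, as one sees from $y\in L$ with $(y,l)=f$.
So $f$ is even and $4\mid t$. From $(E_a-1)^3=0$ we get $2d\mid8$ for the class
$d$ of $E_a$. Hence $d=4$ and $t\equiv4\bmod8$. If $a^2=0$, then $(E_a-1)^2=0$
and $2d\mid4$, which is impossible.

3. Let $\omega$ be the alternating form of type $(1,t)$ on $\Z^4$. The cusps
are the orbits of primitive vectors $u$, and they are classified by the divisor
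$m$ of $t$ with $\omega(u,\Z^4)=m\Z$ \cite{PY}. Choose $u'$ with
$\omega(u,u')=m$, and put $f=(m,t/m)$. The form on $B=u^\perp/\Z u$ has type
$t/m$. An element $\gamma\in\SL(B)$ lifts to an isometry fixing $u$ and sending
$u'$ to $u'+a$ if and only if
\[
\omega(u',\gamma y-y)+\omega(a,\gamma y)\equiv0\bmod m\qquad(y\in B).
\]
Such an $a$ exists exactly when $\gamma$ fixes the primitive functional
$\omega(u',\cdot)\bmod f$. For $\gamma=1$ the condition is $a\in(m/f)B$. The
commutator of two basic translations is the $2(m/f)^2(t/m)/m=2t/f^2$-th power of
a generator of the centre.
\end{proof}

Let $X$ be a toroidal compactification of $\cA_t^*$. After subdividing, we may
assume that the fans are regular for the lattices $M_G$, and that an element
preserving a cone fixes it pointwise. Then $X$ is locally $\C^3/H$ with $H$
finite and linear. Orders and multiplicities are measured on these charts
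$\C^3$. We call the surfaces $\cD_v$ in \eqref{refl} the \emph{mirrors of class}
$d$, now allowing $d=1$.

\begin{proposition}\label{ext}
Let $F$ be a modular form of weight $3n$ for $G$. Then $F(dZ)^n$ is holomorphic
on a resolution of $X$ if the following conditions hold.
\begin{itemize}
\item[(i)] $F$ has order $\ge n$ along all mirrors, and order $\ge3n$ along
those whose class divides $9$.
\item[(ii)] $F$ has multiplicity $\ge n$ at the points $\cD_P$ with
$P\cong-2\mathsf A_1$, and $\ge3n$ at those with $P\cong-\mathsf A_2$.
\item[(iii)] $F$ has order $\ge n$ along the boundary divisors over the
one-dimensional cusps, and multiplicity $\ge3n$ at those points over these cusps
whose stabilizer has order divisible by $3$.
\item[(iv)] $F$ has order $\ge n$ along the boundary divisors over the
zero-dimensional cusps.
\end{itemize}
\end{proposition}

\begin{proof}
By (iii) and (iv), on a chart the form is
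$\Omega=\Phi\,(dx_1\wedge dx_2\wedge dx_3)^n$ with $\Phi$ holomorphic. We use
the criterion of Tai \cite{T} in the following form. Let $g\in H$ multiply the
coordinates $x_j$ by $\exp(2\pi ia_j)$, where $0\le a_j<1$. Put
$\age g=\sum a_j$, and let $v_g(\Phi)$ be the order of $\Phi$ for the weights
$a_j$. It suffices that
\begin{equation}\label{tai}
v_g(\Phi)+n\age g\ge n\qquad\text{for all }g\ne1 .
\end{equation}
Indeed, let $E$ be a divisor over $\C^3/H$ and $E'$ a divisor over $\C^3$
dominating it, with ramification index $r$. If $r=1$ there is nothing to prove.
Otherwise $\ord_{E'}x_j\ge ra_j$ for a suitable generator $g$ of the inertia
group, and so
$r(\ord_E\Omega+n)=\ord_{E'}\Omega+n\ge r(v_g(\Phi)+n\age g)$. Only elements
with $\age g<1$ have to be checked.

\emph{Interior points.} Let $g$ rotate $z^\perp$ by $2\pi\alpha$, where
$0\le\alpha\le\frac12$, and $z$ by $2\pi\beta$, where $0\le\beta<1$. Its
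exponents are $\beta$, $\beta+\alpha$, $\beta-\alpha$ modulo $1$. The
characteristic polynomial of $g$ is rational. So either both denominators lie in
$\{1,2,3,4,6\}$, or they are equal to the same one of $5,8,10,12$ and
$\alpha\not\equiv\pm\beta$. The age is less than $1$ only if
$\alpha\le\beta<\frac13$ or $1-\alpha\le\beta<\frac23$. This leaves seven cases.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|c}
(\alpha,\beta)&\text{exponents}&\text{vanishing used}&v_g(\Phi)/n\ge\\ \hline
(\frac12,\frac12)&\frac12(1,0,0)&\text{mirror of }g&1/2\\
(\frac14,\frac14)&\frac14(1,2,0)&\text{mirror of }g^2&1/4\\
(\frac1{10},\frac3{10})&\frac1{10}(3,4,2)&\text{mirror of }g^5&3/10\\
(\frac16,\frac16)&\frac16(1,2,0)&\text{mirror of }g^3&1/2\\
(\frac16,\frac14)&\frac1{12}(3,5,1)&\text{three mirrors}&1/4\\
(0,\frac14)&\frac14(1,1,1)&P\cong-2\mathsf A_1&1/4\\
(0,\frac16)&\frac16(1,1,1)&P\cong-\mathsf A_2&1/2
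\end{array}
\]
In the fourth row $g^3=\sigma_K$ with $K$ of rank $4$. Since $g^2$ is stable,
$|A_K|$ divides $\det(g^2-1)|_K=9$, and so does the class $|2A_K|$ of the
mirror. In the fifth row $g^4$ rotates a positive plane, which is $\mathsf A_2$
by \eqref{roots}, and its roots give three mirrors through $z$. In the last two
rows we apply \eqref{roots} to $g^2$. Thus \eqref{tai} holds in every case.

\emph{One-dimensional cusps.} Let $g$ act on the isotropic plane with
eigenvalues $\exp(\pm2\pi i\beta)$. An element of the unipotent radical which
has a fixed point is central, hence trivial on the chart. So the order of $g$ is
the denominator of $\beta$, which is $2$, $3$, $4$ or $6$. The exponents along
the base, the elliptic fibre and the normal direction are $(2\beta,\beta,*)$.
Those of age less than $1$ are
\[
\tfrac12(0,1,0),\quad\tfrac14(2,1,0),\quad\tfrac16(2,1,0),\quad
\tfrac16(2,1,2),\quad\tfrac16(2,1,1).
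\]
The first three elements also have fixed points in the interior, and are covered
by the table. In the fourth case the mirror of $g^3$ gives $v_g(\Phi)\ge n/6$.
In the fifth, $\Phi$ has multiplicity $\ge2n$ by (iii), so $v_g(\Phi)\ge n/3$.

\emph{Zero-dimensional cusps} (compare the appendix of \cite{M}). Here $H$ acts
faithfully on $M$ and fixes the cone of the stratum pointwise. So $g$ is a
rotation or a reflection of $M$, and its non-trivial eigenvalues occur on the
tangent space of the stratum. A rotation therefore has age $\ge1$. A reflection
of $M$ has order $2$. It has age $\ge1$ unless it fixes a divisor. Such a
divisor does not contain the stratum, so it is the closure of a mirror, and (i)
applies.
\end{proof}

\section{The obstructions and the Kodaira dimension}

Let $n$ tend to infinity through sufficiently divisible integers, and let $\nu$
be the number of primes dividing $t$. By Hirzebruch--Mumford proportionality
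\cite{GHS1},
\begin{equation}\label{vol}
\dim M_{3n}(G)=2^{-\nu}\cdot27\cV\cdot\frac{n^3}6+O(n^2),\qquad
\cV=\frac{t^2\,\Pi}{1440},\qquad\Pi=\prod_{p\mid t}(1+p^{-2}).
\end{equation}
We say that a system of linear conditions has \emph{cost} at most $c$ if it
defines a subspace of codimension at most $2^{-\nu}c\,n^3/6+o(n^3)$. An orbifold
volume summed over $G$-orbits is $2^{-\nu}$ times the corresponding sum for
$\Gamma$. So costs can be computed from orbifold volumes for $\Gamma$. We must
show that (i)--(iv) together cost less than $27\cV$.

Put
\[
\beta(t)=\beta_2\prod_{p\mid t,\ p>2}\Bigl(1+\frac{2(\sqrt p-1)}{p^2+1}\Bigr),
\qquad
\gamma(t)=\gamma_2\prod_{p\mid t,\ p>2}\Bigl(1+\frac p{p^2+1}\Bigr),
\]
where $(\beta_2,\gamma_2)$ is $(35,1)$, $(39.6,\,1.2)$, $(34,2)$ or
$(31.1,\,1.4)$ according as the exponent of $2$ in $t$ is $0$, $1$, $2$ or at
least $3$.

\begin{lemma}\label{c1}
Condition {\rm(i)} costs at most $37\,\cV\beta(t)/\sqrt t+200\,\tau(t)$.
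\end{lemma}

\begin{proof}
Let $B_d$ be the orbifold degree, for $\Gamma$ and with respect to the Hodge
bundle, of the union of the mirrors of class $d$. If $F$ has order $j$ along a
mirror, then $j$ is even and the leading coefficient is a modular form of weight
$3n+j$ on the mirror. The stabilizer in $G$ acts on the mirror with a kernel of
order $2$. Summing over the even $j<\mu n$, as in \cite{GHS2}, we find that
order $\mu n$ costs at most $((3+\mu)^3-27)B_d$. So (i) costs at most
$37\sum_dB_d+152\sum_{d\mid9}B_d$.

The mirrors of class $d$ are given by the vectors $\pm v/e$ of norm $2/e$ in the
cosets $bw/e+L$ with $db^2\equiv1\bmod e$. Degrees of Heegner divisors are
coefficients of the Eisenstein series of weight $5/2$ \cite{BK}, and these are
products of local densities \cite{BKs}. In our case this is Siegel's formula
\begin{equation}\label{siegel}
\frac{B_d}{\cV}=\frac{8\pi^2}{3}\,t^{-1/2}e^{-3/2}\sum_{b}\prod_p\delta_p ,
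\end{equation}
where $\delta_p$ is the limit of $p^{-4r}$ times the number of solutions modulo
$p^r$ of
\[
y_1y_2+y_3y_4+ty_5^2+2dby_5=(1-db^2)/e .
\]
(For $t=1$ the right side of \eqref{siegel} is $35$, the weight of Igusa's form
with divisor $H_1+H_4$.)

The density of $y_1y_2+y_3y_4$ at a number of valuation $j$ is
$(1-p^{-2})(1+p^{-1}+\dots+p^{-j})$. For $p=2$ its mean over a coset of
$2^j\Z_2$ is at most $\frac32-2^{-j-1}$. If $p\nmid e$, the equation is
equivalent to $y_1y_2+y_3y_4+ty_5^2=1/e$. This gives $\delta_p=1-p^{-2}$ for
$p\mid d$ and $\delta_p=1\pm p^{-2}$ for $p\nmid2t$. For odd $t$ it gives
$\delta_2\le\frac12(\frac34+\frac{23}{16})=\frac{35}{32}$. If $p\mid e$, then
$ty_5^2+2dby_5$ is equally distributed on $\Z_p$ for odd $p$, on $4\Z_2$ for
$e\equiv2\bmod4$, and on $2\Z_2$ for $4\mid e$. Accordingly $\delta_p=1$,
$\delta_2\le\frac{11}8$ and $\delta_2\le\frac54$.

Modulo an odd prime power there are at most two $b$. Modulo $2$, $4$ and higher
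powers of $2$ there are at most $1$, $2$ and $4$. Also
$\frac{8\pi^2}3\prod_{p>2}(1+p^{-2})=32$. Hence $\sqrt t\sum_dB_d/\cV$ is
bounded by a product of local factors. An odd $p\mid t$ contributes at most
$(1-p^{-2}+2p^{-3/2})/(1+p^{-2})$. The prime $2$ together with the constant $32$
contributes at most $35$, $24+44/2^{3/2}$, $34$ or $24+160/2^{9/2}$. Thus
$\sum_dB_d\le\cV\beta(t)/\sqrt t$.

The same estimates give $B_d\le44\,\tau(t)d^{3/2}\cV/t^2$. Since
$\Pi<15/\pi^2$, and $3$ and $9$ are not both classes, we obtain
$152\sum_{d\mid9}B_d\le152\cdot44\cdot28\,\tau(t)\cV/t^2<200\,\tau(t)$.
\end{proof}

\begin{lemma}\label{c2}
Condition {\rm(ii)} costs at most $2.2\,t\,(2+\log\sqrt{2t})$.
\end{lemma}

\begin{proof}
Counting invariant polynomials, we see that multiplicity $\mu n$ costs at most
$\mu^3\sum1/|\Gamma_z|$, summed over the $\Gamma$-orbits of the points. By
\cite{SM} the abelian surface is $E\times E$, where $E=\C/\mathfrak o$ and
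$\mathfrak o$ is the order of discriminant $-D=-4$ or $-3$. It has $u=4$ or $6$
units. The orbits are thus classes of positive Hermitian matrices
$\left(\begin{smallmatrix}a&b\\\bar b&c\end{smallmatrix}\right)$ over
$\mathfrak o$ of determinant $t$, with $2|\Gamma_z|$ automorphisms.

By reduction each class has a member with $a\le Y$, where $Y^2=2t$, resp.\
$3t/2$. The diagonal unit matrices produce from it at least $u^2/(2|\Gamma_z|)$
different pairs $(a,\,b\bmod a)$. Therefore
$\sum1/|\Gamma_z|\le2u^{-2}\sum_{a\le Y}r(a)$, where $r(a)$ is the number of
$b\in\mathfrak o/a\mathfrak o$ with $|b|^2\equiv-t\bmod a$. The Gauss sum
$\sum_b\exp(2\pi ik|b|^2/a)$ has absolute value at most $a\,(k,a)\sqrt D$. So
$r(a)\le\sqrt D\sum_{k\bmod a}(k,a)$, and
\[
\sum_{a\le Y}r(a)\le\sqrt D\sum_{jm\le Y}jm\le\tfrac12\sqrt D\,Y^2(2+\log Y).
\]
With $\mu=1$, resp.\ $\mu=3$, the total is at most
$(\frac14+\frac98\sqrt3)\,t\,(2+\log\sqrt{2t})$.
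\end{proof}

\begin{lemma}\label{c3}
Condition {\rm(iii)} costs at most $(\frac34t+27)\,\tau(t)$.
\end{lemma}

\begin{proof}
The $j$-th Fourier--Jacobi coefficient of $F$ at a cusp is a Jacobi form of
weight $3n$ for the stabilizer. By the theta decomposition, for $j<n$ these
form a space of dimension $3nj\,ab+O(n)$. Here $a$ is the orbifold degree of the
Hodge bundle on the boundary curve, and $jb$ is the degree of the theta bundle
on the elliptic fibres. The unipotent centres for $G$ and $\Gamma$ agree, by
Lemma \ref{cusps}.2. So $ab$ is multiplied by the index of the stabilizers when
we pass from $G$ to $\Gamma$. For $\Gamma$, Lemma \ref{cusps}.3 gives
$a=[\SL_2(\Z):\Gamma_1(f)]/24\le f^2/24$ and $b=2t/f^2$. Since
$\sum_{j<n}3njt/12\sim tn^3/8$, each cusp of $\Gamma$ costs at most $\frac34t$.

An element of order $3$ comes from $\Gamma$. The curve of $\Gamma_1(f)$ has at
most one elliptic point of order $3$, and there are three fixed points in the
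fibre over it. Each of them costs at most $27/3$.
\end{proof}

\begin{lemma}\label{c4}
Let $t\ge20000$. Once {\rm(iii)} is imposed, condition {\rm(iv)} costs at most
$0.21\,t^{3/2}\,\Pi\,\gamma(t)$.
\end{lemma}

\begin{proof}
Fix $l$, $f$ and $s$ as in Lemma \ref{cusps}, and change the sign of the form
on $M$. The vector $v=[sa,2sb,c]$ then has $|v|^2=2(ac-sb^2)$. The Fourier
coefficients of $F$ are indexed by the $T\in M_G^\vee$ in the closed positive
cone. The order of $F$ along the divisor of a primitive $v\in M_G$ is the least
value of $(T,v)$ on the support of $F$.

Suppose first that $M_G=M$. For $v\in M$ in the open cone we have
$(T,v)\ge|T||v|$, and $|v|^2=2$ or $|v|\ge2$. So it suffices to annihilate the
coefficients with $T\in n\Theta$, where
\[
\Theta=\{|T|<\tfrac12\}\ \cup\bigcup_{v\in M,\ |v|^2=2}\{(T,v)<1\}.
\]
By (iii) we need only consider those $T$ with $(T,c)\ge n$ for all non-zero
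isotropic $c\in M$ in the closed cone. The corresponding part of $\Theta$ is
bounded modulo $\Gamma_0(s)$. So the number of orbits of lattice points is
asymptotically bounded by the volume.

The covolume of $M^\vee$ is $(2s)^{-1/2}$. Put
$\psi(s)=s\prod_{p\mid s}(1+p^{-1})$. Modulo $\Gamma_0(s)$ the hyperboloid
$|T|=1$ has area $\pi\psi(s)/3$, so $\{|T|<\frac12\}$ has volume
$\pi\psi(s)/72$. Each $v$ adds a cap of volume
\[
\pi\int_{1/2}^{1/\sqrt2}(x^2-\tfrac14)\,dx=\tfrac{\pi}{24}(2-\sqrt2).
\]
Let $m(s)$ be the number of $\Gamma_0(s)$-orbits of these $v$, each weighted by
the inverse order of its stabilizer modulo $\pm1$. They are forms of
discriminant $-4s$ and content $1$ or $2$, with $(c,s)=1$. The radical modulo $s$
of the matrix $\left(\begin{smallmatrix}sa&sb\\sb&c\end{smallmatrix}\right)$ is
the first coordinate axis. So an $\SL_2(\Z)$-equivalence between two of them
lies in $\Gamma_0(s)$. The weighted class number of $-s$, if this is a
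discriminant, is at most that of $-4s$. With $\chi=\kr{-4s}{\cdot}$ the class
number formula gives
\[
m(s)\le\frac{4\sqrt s}\pi L(1,\chi),\qquad
L(1,\chi)\le\sum_{j<4s,\ j\text{ odd}}\frac1j+\frac14\le2+\tfrac12\log t .
\]
Here the tail was estimated by partial summation, the character sums being at
most $s$.

If $M_G\ne M$, then $M_G\subset\frac12M$ and it suffices to replace $\Theta$ by
$2\Theta$. Put $\kappa_f=8$ if $t\equiv4\bmod8$ and $f$ is even, and
$\kappa_f=1$ otherwise. The index of the stabilizer of a cusp in $\Gamma$ in its
stabilizer in $G$ is $[M^\vee:M_G^\vee]$ times the index of the groups induced on
the cone. So we may again count for $\Gamma$. As $l$ and $-l$ define the same
cusp, the cost is at most
\begin{multline*}
6\sum_{f^2\mid t}\frac{\varphi(f)}2\,\kappa_f\sqrt{2s}\,
\Bigl(\frac{\pi\psi(s)}{72}+\frac{\pi(2-\sqrt2)}{24}m(s)\Bigr)\\
\le\sum_{f^2\mid t}\varphi(f)\kappa_f
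\Bigl(0.1852\,\psi(s)\sqrt s+0.4143\,s\,(2+\tfrac12\log t)\Bigr).
\end{multline*}
Both sums over $f$ are multiplicative in $t$. The local factor of
$t^{-3/2}\sum\varphi(f)\kappa_f\psi(s)\sqrt s$ is $\frac32$ at $2\,\|\,t$, is
$\frac52$ at $4\,\|\,t$, and is at most $1+p^{-1}+p^{-2}$ otherwise. The product
is at most $\Pi\gamma(t)$. The local factor of $t^{-1}\sum\varphi(f)\kappa_fs$ is
$3$ at $4\,\|\,t$ and at most $1+p^{-1}$ otherwise. This product is at most
$\frac65\Pi\gamma(t)$. Finally,
$0.1852+0.498\,(2+\frac12\log t)/\sqrt t<0.21$ for $t\ge20000$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gt}]
We have $27\cV=\frac3{160}t^2\Pi$. By Lemmas \ref{c1}--\ref{c4}, for
$t\ge20000$ the total cost divided by $27\cV$ is at most
\begin{equation}\label{final}
\frac{\frac{37}{27}\beta(t)+11.2\,\gamma(t)}{\sqrt t}
+\frac{41\,\tau(t)}{t\,\Pi}+\frac{118\,(2+\log\sqrt{2t})}{t}.
\end{equation}

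The factors of $\beta$ and $\gamma$ decrease with $p$. Their products over
$p=3,5,7,11$ are less than $1.389$ and $1.927$. So if $t$ has at most four odd
prime divisors, the first numerator is less than $88.3$, $101.4$, $108$ and
$89.5$ in the four cases. Each further odd prime multiplies these bounds by less
than $1.08$. Suppose that $t$ has $4+j$ odd prime divisors, with $j\ge1$. If $t$
is odd and $j=1$, the numerator is still less than $108$. In all other cases
$t\ge30030\cdot2^{j-1}>20000\cdot1.08^{2j}$. Thus the first term is always less
than $108/\sqrt{20000}<0.764$.

The multiplicative function $\tau(t)/(t^{1/3}\Pi)$ is largest at
$t=2^3\cdot3^2\cdot5\cdot7$, where it is less than $2.4$. So the second term is
less than $98.4\,t^{-2/3}<0.134$. The third term is less than $0.044$.

Hence \eqref{final} is less than $0.95$. By \eqref{vol} and Proposition
\ref{ext}, the plurigenera $P_n$ of a resolution of $X$ are at least a positive
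multiple of $n^3$ for large and sufficiently divisible $n$.
\end{proof}

\end{document}
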